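\documentclass[aps,amssymb,pra,amsmath]{revtex4}
\usepackage{hyperref}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\def\bk{{\bf k}}
\def\br{{\bf r}}
\def\by{{\bf y}}
\def\bG{{\bf G}}
\def\bd{{\bf d}}
\def\hr{\hat{\rho}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}

\begin{document}
\title{Exact commensurability of ordered phases in a dipolar Fermi bilayer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A density-functional theory without interlayer correlations predicts that the stripe and
triangular crystal phases of a bilayer of perpendicular dipolar fermions are commensurate
[arXiv:1604.02582]. We prove that commensurability is an exact property of the many-body
Hamiltonian, and that it holds for every kind of order in the particle positions. At any
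coupling, layer separation and temperature, including zero, every function of the positions
that is odd under exchange of the layers has decaying correlations and no Bragg peaks in the
pure phases of the thermodynamic limit. This excludes staggered and twisted crystals, different
phases in the two layers, and misaligned nematic or bond-orientational order. The proof extends
Gaussian domination from the density to order parameters of arbitrary degree. We also show that
the Hartree cost of shifting one layer is a lower bound on the exact cost, and we extend the main
theorem to mirror-symmetric stacks. The positions of the phase boundaries are not determined.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Van Zyl and Ferguson~\cite{vZF} have applied a density-functional theory (DFT)~\cite{vZKF} to two
identical layers of a two-dimensional (2D) dipolar Fermi gas (dFG), with all moments normal to the
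layers. They found a one-dimensional stripe phase (1DSP) and a triangular Wigner crystal (TWC), and
concluded that both are perfectly commensurate between the layers. The electron bilayer, whose
crystals are staggered~\cite{peeters}, behaves quite differently. Their conclusion rests on a local
density approximation, on weakly modulated trial densities, and on the neglect of all interlayer
correlations.

The other evidence for commensurability is also approximate or numerical. In-phase stripes appear
in the random-phase~\cite{zinner}, conserving Hartree-Fock~\cite{babadi,block} and
STLS~\cite{marchetti,callegari} approximations, all of which examine the linear instability of the
liquid. Aligned triangular crystals are found by comparing classical lattice energies~\cite{lu},
and in quantum Monte Carlo (QMC) simulations of bosons~\cite{cinti}. For fermions, fixed-node QMC
has been used to study interlayer pairing~\cite{mg14}. In a single layer it places crystallization
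at a coupling more than ten times the DFT value~\cite{mg12}, so it is natural to ask which of the
DFT predictions survive in an exact treatment.

Here we show that commensurability survives, in a much stronger form. Our starting point is Lieb's
reflection positivity in spin space~\cite{lieb89}, with the layer index as the spin. Kubo and
Kishi~\cite{KK} combined it with Gaussian domination~\cite{DLS} to bound the spin susceptibility of
the attractive Hubbard model by $1/(4|U|)$; see Ref.~\cite{miyao} for extensions. That method
controls order parameters {\em linear} in the density. It says nothing about the relative
orientation of two nematic or bond-ordered liquids, for example. Order parameters of any degree are
covered by the Vafa-Witten theorem of gauge theory~\cite{VW,giordano}, but its proof needs a
positive Euclidean measure and massive fermions, and the dFG offers neither. Our main result,
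Theorem~2, treats order parameters of any degree without either assumption. The new ingredients
are a nonlinear form of Gaussian domination, Eq.~\eqref{key}, and an estimate on
imaginary-time smearing that is independent of the coupling. We are not aware of an earlier result
of this kind for the bilayer.

In Sec.~\ref{theory} we derive the exact inequalities, first for density modulations and then for
general order parameters. Section~\ref{phases} applies them to the phases of the infinite system.
Section~\ref{closing} summarizes what has been proved and what remains open.

\section{Exact theory for the bilayer 2D dFG}\label{theory}

We set $\hbar=k_B=1$ and $\beta=1/T$. Each layer holds $N$ fermions of mass $M$ in a periodic
rectangular box of area $A$, with $\rho_0=N/A$. The layers are a distance $\gamma>0$ apart, and there
is no tunneling. The Hamiltonian is
\beq\label{H}
H=h\otimes1+1\otimes h+\sum_{i,j}V_{\rm I}(\br_i-\br'_j),\qquad
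h=\sum_i\Big[-\frac{\nabla_i^2}{2M}+v(\br_i)\Big]+\sum_{i<j}V_{\rm dd}(\br_i-\br_j),
\eeq
where $V_{\rm dd}=C_{\rm dd}/4\pi r^3$ and
$V_{\rm I}=C_{\rm dd}(r^2-2\gamma^2)/[4\pi(r^2+\gamma^2)^{5/2}]$ are summed over periodic images,
and $h$ is defined by its quadratic form. The bounded real potential $v$ is optional. It is the
same in both layers, and may be used to pin an ordered state. As in Ref.~\cite{vZF},
$r_0=MC_{\rm dd}/4\pi$, and the coupling is $\lambda_0=r_0\sqrt{4\pi\rho_0}$. Brackets
$\langle\cdot\rangle$ denote the Gibbs average, and $T=0$ means its limit $\beta\to\infty$ in a fixed box.

The Fourier transform of $V_{\rm I}$ is $-w(k)$, with
\beq\label{w}
w(k)=\tfrac12C_{\rm dd}\,k\,e^{-\gamma k}>0\qquad(k\neq0).
\eeq
Let $e_\kappa$ be the normalized sines and cosines of the box with $\bk\ne0$, and let $w_\kappa$ be
the corresponding values of $w$. We write $\hr(f)=\sum_if(\br_i)$, with a subscript to indicate the
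layer when needed. The interlayer term is then
\beq\label{BB}
\sum_{i,j}V_{\rm I}(\br_i-\br'_j)=-\sum_\kappa B_\kappa\otimes B_\kappa,\qquad
B_\kappa=\sqrt{w_\kappa}\,\hr(e_\kappa),\qquad \sum_\kappa\|B_\kappa\|^2<\infty .
\eeq
Both $h$ and $B_\kappa$ are real in the position representation.

For $0<\delta\le\beta$ and bounded complex functions $f,g$, define
\beq\label{Z}
Z(f,g)=\Tr\big[e^{-(\beta-\delta)H}\,e^{-\delta H+\hr_1(f)+\hr_2(g)}\big],\qquad Z=Z(0,0).
\eeq
The sources therefore act during an imaginary time $\delta$. For finite sums
$f=\sum_\kappa f_\kappa e_\kappa$ we also need the bilinear form
\beq\label{form}
(f,f')=\sum_\kappa f_\kappa f'_\kappa/w_\kappa .
\eeq

\medskip\noindent{\bf Lemma 1.} {\em For any finite list of pairs $f_m,g_m$, with each $f_m$ a
finite sum of the $e_\kappa$, the matrix}
\beq\label{K}
K_{mn}=e^{(\bar f_m,f_n)/\delta}\,Z(\bar g_m+f_n,\ \bar f_m+g_n)
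\eeq
{\em is positive semidefinite.}

\smallskip\noindent{\em Proof.} Let $\theta(\tau)=1/\delta$ for $0<\tau<\delta$, and zero otherwise. Put
\[
h_n(\tau)=h-\theta(\tau)\hr(g_n),\qquad
B_{\kappa n}(\tau)=B_\kappa+\theta(\tau)f_{n\kappa}/\sqrt{w_\kappa}.
\]
With a bar denoting complex conjugation in the position representation, we have
\[
\bar h_m\otimes1+1\otimes h_n-\sum_\kappa\bar B_{\kappa m}\otimes B_{\kappa n}
=H-\theta\,\hr_1(\bar g_m+f_n)-\theta\,\hr_2(\bar f_m+g_n)-\theta^2(\bar f_m,f_n).
\]
Hence $K_{mn}$ is the trace of the time-ordered evolution generated by the left side over
$0<\tau<\beta$. Expand this evolution in powers of $\sum_\kappa\bar B_{\kappa m}\otimes B_{\kappa n}$.
The trace factorizes in each term, giving
\[
K_{mn}=\sum_{p\ge0}\ \sum_{\kappa_1,\dots,\kappa_p}\ \int_{0<\tau_1<\dots<\tau_p<\beta}d^p\tau\ \bar t_m\,t_n,
\qquad
t_n=\Tr\big[U_n(\beta,\tau_p)B_{\kappa_pn}(\tau_p)\cdots B_{\kappa_1n}(\tau_1)U_n(\tau_1,0)\big],
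\]
where $U_n$ is the propagator of $h_n(\tau)$. H\"older's inequality for traces gives
$|t_n|\le e^{\|\hr(g_n)\|}\Tr e^{-\beta h}\prod_j\|B_{\kappa_jn}(\tau_j)\|$, so the series converges absolutely.
Each matrix $\bar t_mt_n$ is positive semidefinite. $\square$

\medskip
This is the usual expansion of reflection positivity~\cite{lieb89,DLS}. The single-layer traces
$t_n$ may have any sign or phase, so the fermion sign problem plays no role.

\subsection{Density modulations for a 1DSP and a TWC}\label{linear}

In this subsection $v=0$. Let $\Omega(v_1,v_2)$ be the free energy of $H+\hr_1(v_1)+\hr_2(v_2)$.
The exact density functional is its Legendre transform~\cite{lieb83},
\beq
F[\rho_1,\rho_2]=\sup_{v_1,v_2}\Big\{\Omega(v_1,v_2)-\int d^2r\,(v_1\rho_1+v_2\rho_2)\Big\},
\eeq
taken over bounded real potentials. The Kubo-Kishi argument takes the following form.

\medskip\noindent{\bf Theorem 1.} {\em For all $\lambda_0$, $\gamma$ and $T\ge0$, and any two
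densities with $N$ particles each,}
\beq\label{thm1}
F[\rho_1,\rho_2]\ \ge\ \tfrac12F[\rho_1,\rho_1]+\tfrac12F[\rho_2,\rho_2]
+\tfrac12\sum_\kappa w_\kappa(\rho_1-\rho_2)_\kappa^2 .
\eeq

\noindent{\em Proof.} Let $a,b$ be bounded real potentials, and let $s$ be a real finite sum of the $e_\kappa$.
Apply Lemma~1 with $\delta=\beta$ to the pairs $f_1=0$, $g_1=-\beta a$ and $f_2=-\beta s$, $g_2=-\beta(b-s)$.
The inequality $K_{12}^2\le K_{11}K_{22}$ reads
\beq\label{GD}
\Omega(a+s,b-s)\ge\tfrac12\Omega(a,a)+\tfrac12\Omega(b,b)-\tfrac12(s,s),
\eeq
and it persists as $T\to0$. It follows that
\[
F[\rho_1,\rho_2]\ge\tfrac12\Big[\Omega(a,a)-2\!\int\! a\rho_1\Big]
+\tfrac12\Big[\Omega(b,b)-2\!\int\! b\rho_2\Big]-\int\! s\,(\rho_1-\rho_2)-\tfrac12(s,s).
\]
Since $\Omega$ is concave and symmetric in its arguments, the supremum defining $F[\rho,\rho]$ may
be restricted to $v_1=v_2$. Maximizing separately over $a$, $b$ and $s$ gives Eq.~\eqref{thm1}. $\square$

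\medskip
A functional that couples the layers only through the Hartree energy satisfies Eq.~\eqref{thm1}
with equality. Interlayer correlations can therefore only increase the cost of a mismatch. In
particular, take any profile $\rho_1=\sum_\bG\rho_\bG e^{i\bG\cdot\br}$ with finite $F[\rho_1,\rho_1]$, and let
$\rho_2(\br)=\rho_1(\br-\bd)$. Translation invariance gives
\beq\label{shift}
\Delta F\equiv F[\rho_1,\rho_2]-F[\rho_1,\rho_1]\ \ge\ A\sum_\bG w(G)\,|\rho_\bG|^2\,(1-\cos\bG\cdot\bd).
\eeq
For a 1DSP with relative amplitude $\alpha$, wavevector $q$ and phase shift $\phi$, this becomes
\beq
\frac{\Delta F}{N}\ \ge\ \frac{1}{Mr_0^2}\,\frac{\alpha^2\lambda_0^2}{4}\,qr_0\,e^{-\gamma q}\,(1-\cos\phi).
\eeq
The right side is the phase-dependent energy found in Ref.~\cite{vZF}, which is thus a rigorous
lower bound at any amplitude. For a TWC, each of the three pairs $\pm\bG$ in the first shell
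contributes the same expression, with $\alpha=2|\rho_\bG|/\rho_0$ and $\phi=\bG\cdot\bd$.

Equation~\eqref{GD} also constrains the structure factors
$S_{ab}(\bk)=\langle\hr_a(e^{i\bk\cdot\br})\hr_b(e^{-i\bk\cdot\br})\rangle/N$. Let
$D=\hr_1(e_\kappa)-\hr_2(e_\kappa)$, so that $\langle D^2\rangle=2\rho_0(S_{11}-S_{12})$. Expanding
Eq.~\eqref{GD} to second order in $s$ at $a=b=0$ bounds the static susceptibility of $D$ by
$\chi\le1/w(k)$. In terms of its positive spectral measure $\nu$,
\[
\chi=\int d\nu,\qquad \langle D^2\rangle=\int\frac{\epsilon}{2}\coth\frac{\beta\epsilon}{2}\,d\nu(\epsilon),\qquad
\int\epsilon^2d\nu(\epsilon)=\langle[D,[H,D]]\rangle=\frac{2\rho_0k^2}{M}.
\]
Using $x\coth x\le1+|x|$ and the Cauchy-Schwarz inequality, we obtain in every box
\beq\label{S}
0\le S_{11}(\bk)-S_{12}(\bk)\le\frac{T}{2\rho_0w(k)}+\frac{k}{\sqrt{8M\rho_0w(k)}} .
\eeq
Any peak of $S_{11}$ at fixed $k\neq0$ that grows with the system size must appear in $S_{12}$ with
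the same leading weight.

\subsection{Order parameters of arbitrary degree}\label{nonlinear}

General functions of the positions can be built from the exponentials
\beq
W(f,g)=\exp[i\hr_1(f)+i\hr_2(g)],\qquad f,g\ \text{real}.
\eeq
An equal-time average of $W$ corresponds to $\delta\to0$ in Eq.~\eqref{Z}, where the prefactor in
Eq.~\eqref{K} is singular. We must therefore keep $\delta$ finite, and control the resulting error
uniformly in the size of the system.

\medskip\noindent{\bf Lemma 2.} {\em Let $f,g$ be smooth, real and periodic, let $\delta\le\beta/4$, and put
$Q=\langle\hr_1(|\nabla f|^2)+\hr_2(|\nabla g|^2)\rangle/2M$. Then $|Z(if,ig)|\le Z$, and}
\beq\label{smear}
\left|\frac{Z(if,ig)}{Z}-\langle W(f,g)\rangle\right|\le\sqrt{\delta\,(Q/6+9T)} .
\eeq

\noindent{\em Proof.} Shift $H$ so that $Z=1$, and write $\Theta=\hr_1(f)+\hr_2(g)$. The potentials
commute with $\Theta$, and the real Gibbs state carries no current. Hence
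\beq\label{fsum}
\langle e^{-ix\Theta}He^{ix\Theta}-H\rangle=x^2Q .
\eeq
We first argue as for finite matrices. For $0\le x\le1$ let $E_x=e^{x(-\delta H+i\Theta)}$. The Schatten
norms satisfy $\|e^{-tH}\|_{\beta/t}=1$, so the Trotter formula and H\"older's inequality give
$\|E_x\|_{\beta/(x\delta)}\le1$. This proves $|Z(if,ig)|\le1$.

Now regard operators as vectors with the Hilbert-Schmidt inner product $\langle\cdot|\cdot\rangle$. Let
$\cL$ be the self-adjoint map $X\mapsto[H,X]$, and set $\cR=e^{-\beta\cL/2}$. Consider
\[
\psi_x=E_x\,e^{-(\beta/2-x\delta)H},\qquad \varphi_x=e^{ix\Theta}e^{-\beta H/2}.
\]
They coincide at $x=0$, and obey $\partial_x\psi=(-\delta\cL+i\Theta)\psi$ and $\partial_x\varphi=i\Theta\varphi$.
By H\"older's inequality,
\[
\langle\psi|\cR|\psi\rangle=\big\|e^{-\beta H/4}E_xe^{-(\beta/4-x\delta)H}\big\|_2^2\le1,
\]
and similarly $\langle\varphi|\cR|\varphi\rangle\le1$. Equation~\eqref{fsum} states that
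$\langle\varphi|\cL|\varphi\rangle=x^2Q$. The operator $\cM=\cL+2T\cR$ is positive, because
$\epsilon+2Te^{-\epsilon/2T}\ge2T$ for all real $\epsilon$. Completing the square gives
${\rm Re}\langle\psi-\varphi|\cM|\psi\rangle\ge-\frac14\langle\varphi|\cM|\varphi\rangle$, and therefore
\[
\partial_x\|\psi-\varphi\|_2^2
=-2\delta\,{\rm Re}\langle\psi-\varphi|\cM|\psi\rangle+4\delta T\,{\rm Re}\langle\psi-\varphi|\cR|\psi\rangle
\le\frac{\delta}{2}(x^2Q+2T)+8\delta T .
\]
Integration yields $\|\psi_1-\varphi_1\|_2^2\le\delta(Q/6+9T)$. The left side of Eq.~\eqref{smear} is the
modulus of the inner product of $\psi_1-\varphi_1$ with the unit vector $e^{-\beta H/2}$, which proves the bound.

To justify the matrix argument, compress $H$ and $\Theta$ to the span of the first $d$ eigenvectors of
$H$, and let $d\to\infty$. The traces converge term by term in their Dyson series in the bounded
operator $\Theta$. Moreover, $\Theta$ is bounded on the form domain of $H$, where the projections are
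contractions that converge strongly to the identity. The exponentials of the compressed $\Theta$ thus
converge strongly and boundedly on that domain. Since $\Tr|H|e^{-\beta H}<\infty$, dominated
convergence shows that $\langle\varphi|\cL|\varphi\rangle$ tends to $x^2Q$, boundedly in $x$. $\square$

\medskip
We call an observable {\em layer-odd} if it changes sign when the configurations of the two layers are
exchanged. Let $O=\sum_mc_mW(f_m,g_m)$ be a layer-odd finite sum, so that $\sum_mc_mW(g_m,f_m)=-O$.
Suppose that all $f_m,g_m$ are real finite sums of the $e_\kappa$. Lemma~1, applied to the pairs $if_m,ig_m$, gives
\beq\label{pos}
0\le\sum_{m,n}\bar c_mc_n\,e^{(f_m,f_n)/\delta}\,\frac{Z\big(i(f_n-g_m),\,i(g_n-f_m)\big)}{Z}.
\eeq
Replace the exponential factor by $1$, and the ratio by its equal-time value
$\langle\overline{W(g_m,f_m)}\,W(f_n,g_n)\rangle$. The sum then becomes $-\langle|O|^2\rangle$.
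Lemma~2 bounds the error of each replacement, and so
\beq\label{finite}
\langle|O|^2\rangle\le\sum_{m,n}|c_m||c_n|\Big\{\big|e^{(f_m,f_n)/\delta}-1\big|
+\sqrt{\delta\,(Q_{mn}/6+9T)}\Big\},
\eeq
where $Q_{mn}$ is the value of $Q$ for the pair $f_n-g_m$, $g_n-f_m$. Letting $\beta\to\infty$ extends
Eq.~\eqref{finite} to $T=0$, for every $\delta>0$. The first term is small when the test functions lie far apart,
and the second is small when $\delta$ is small.

\section{Phases of the bilayer system}\label{phases}

Let both sides of the box tend to infinity, with $N/A\to\rho_0$ and $T\ge0$ fixed. The pinning
potential may vary with the box. In each box, draw the positions $X=(X_1,X_2)$ from the Gibbs state,
extend them periodically, and translate both layers by a common, uniformly distributed vector.
The mean density is bounded, so these probability laws are tight. Let $\PP$ be any limit point, with
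expectation $\EE$. It is invariant under translations and under exchange of the layers.

The {\em pure phases} $\omega$ are the ergodic components of $\PP$ under translations, and
$\langle\cdot\rangle_\omega$ is the average in $\omega$. For a crystal, $\omega$ fixes the orientation of each
layer and their relative displacement. The exchange symmetry of $\PP$ does not by itself constrain
$\omega$: a twisted bilayer, for instance, would enter $\PP$ together with its mirror image. For an
observable $O(X_1,X_2)$, let $O_\br$ be its translate by $\br$, and define
\beq
C_\omega(\br)=\langle\bar O\,O_\br\rangle_\omega=\int e^{i\bk\cdot\br}\,d\sigma_\omega(\bk).
\eeq
The point masses of the positive measure $\sigma_\omega$ are the Bragg peaks of $O$. A point mass at
$\bk=0$ represents uniform long-range order.

\medskip\noindent{\bf Theorem 2.} {\em Let $\lambda_0>0$, $\gamma>0$ and $T\ge0$ be arbitrary. For every
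layer-odd function $O$ of the positions with $\EE|O|^2<\infty$,}
\beq\label{thm2}
\lim_{|\br|\to\infty}\EE\,|C_\omega(\br)|=0 .
\eeq
{\em Moreover, almost every pure phase $\omega$ has the following properties.}

(a) {\em It is invariant under exchange of the layers. In particular, $X_1$ and $X_2$ have the same law.}

(b) {\em No square-integrable layer-odd observable has a Bragg peak at any wavevector.}

(c) {\em For every integrable single-layer observable $\Phi$ and every $\bk$, the two layers have the
same Bragg amplitude, in modulus and in phase:}
\beq\label{bragg}
\lim_{R\to\infty}\frac1{\pi R^2}\int_{|\br|<R}d^2r\ e^{-i\bk\cdot\br}\,\big[\Phi_\br(X_1)-\Phi_\br(X_2)\big]=0
\quad\text{\em in }L^1(\omega).
\eeq

\noindent{\em Proof.} We proceed in four steps.

\smallskip
{\em Step 1: the inequality in infinite volume.} Let $\cT$ be the space of real functions on the plane
whose Fourier transform $\tilde f$ is smooth, compactly supported, and zero near $\bk=0$. By a
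{\em polynomial} we mean a finite sum $O=\sum_mc_mW(f_m,g_m)$ with $f_m,g_m\in\cT$. In a box, each
test function is replaced by its periodization, which is a finite sum of the $e_\kappa$. The averages
of polynomials converge to their values in $\PP$, because the bound
$\EE|\hr(f)|\le\rho_0\int|f|$ and its finite-volume version control the tails of the test functions
uniformly. The form \eqref{form} converges to
\[
(f,f')=\int\frac{d^2k}{(2\pi)^2}\,\frac{\tilde f(-\bk)\tilde f'(\bk)}{w(k)} .
\]
Let $\Gamma$ be the largest $L^2$ norm of the gradients of the $f_m$ and $g_m$. The average of $Q_{mn}$ over the
random translation is at most $4\rho_0\Gamma^2/M$ in the limit. By concavity of the square root,
Eq.~\eqref{finite} gives, for every layer-odd polynomial and $0<\delta\le\beta/4$,
\beq\label{key}
\EE|O|^2\le\sum_{m,n}|c_m||c_n|\,\big|e^{(f_m,f_n)/\delta}-1\big|
+\Big(\sum_m|c_m|\Big)^2\sqrt{\delta\,(\rho_0\Gamma^2/M+9T)} .
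\eeq
Both sides are continuous under translations of the individual test functions. Taking Riemann sums
therefore extends Eq.~\eqref{key} to integrals over such translations.

\smallskip
{\em Step 2: decay for polynomials.} It would not suffice to show that $\EE\,C_\omega(\br)\to0$, since an
average over crystal orientations can produce such decay on its own. To reach $\EE|C_\omega|^2$ we
use a product of three factors, a device familiar from cubic ergodic averages~\cite{HK}.

Fix a layer-odd polynomial $O$, and put $c=\sum_m|c_m|$. Suppose that
$\EE|C_\omega(\br_j)|^2\ge\varepsilon>0$ along a sequence $|\br_j|\to\infty$. Passing to a subsequence, we
may assume that $|\br_j-\br_l|\ge\max(j,l)$ for $j\ne l$. Define
\beq
Y_{J,R}=\frac1J\sum_{j=1}^J\ \frac1{\pi R^2}\int_{|\by|<R}d^2y\ O_{\br_j}\,\bar O_{\br_j+\by}\,O_\by .
\eeq
This observable is again layer-odd. Its coefficients have total modulus at most $c^3$. Each of its
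test functions is a signed sum of three test functions of $O$, translated to $\br_j$, $\br_j+\by$ and
$\by$, and so has gradient norm at most $3\Gamma$.

Let $\eta(\br)=\max_{m,n}|(f_m,f_n(\cdot-\br))|$. It is bounded by some $\eta_*$, and tends to zero as
$|\br|\to\infty$ by the Riemann-Lebesgue lemma. For two terms of $Y_{J,R}$ with labels $(j,\by)$ and
$(l,\by')$, the form in Eq.~\eqref{key} is bounded in modulus by
\[
\Sigma=\sum_{{\bf z}\in\{\br_j,\,\br_j+\by,\,\by\}}\ \ \sum_{{\bf z}'\in\{\br_l,\,\br_l+\by',\,\by'\}}\eta({\bf z}'-{\bf z})\ \le\ 9\eta_* .
\]
The first term of Eq.~\eqref{key} is therefore at most $c^6\delta^{-1}e^{9\eta_*/\delta}$ times the average
of $\Sigma$ over $j,l,\by,\by'$. Eight of the nine terms in $\Sigma$ depend on $\by$, $\by'$ or
$\by'-\by$, and their averages vanish as $R\to\infty$. The ninth is $\eta(\br_l-\br_j)$, whose average
vanishes as $J\to\infty$. Thus
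\beq\label{Ysmall}
\limsup_{J\to\infty}\ \limsup_{R\to\infty}\ \EE|Y_{J,R}|^2\le3c^6\sqrt{\delta\,(\rho_0\Gamma^2/M+T)} .
\eeq
The left side does not depend on $\delta$, so it is zero.

On the other hand, by the mean ergodic theorem, the average of $\bar O_{\br_j+\by}O_\by$ over $\by$
converges in $L^2(\PP)$ to $\overline{C_\omega(\br_j)}$. Hence, for every $J$,
\[
\lim_{R\to\infty}\EE\big[\bar O\,Y_{J,R}\big]=\frac1J\sum_{j=1}^J\EE|C_\omega(\br_j)|^2\ge\varepsilon .
\]
Since $|O|\le c$, this contradicts the vanishing of Eq.~\eqref{Ysmall}. We conclude that
$\EE|C_\omega(\br)|^2\to0$ for every layer-odd polynomial.

\smallskip
{\em Step 3: polynomials are dense.} The mean density is finite, so almost every configuration
satisfies $\sum_i(1+|\br_i|)^{-3}<\infty$ and is a tempered distribution. Choose a countable additive
subgroup $\cT_0\subset\cT$ that is dense in the Schwartz topology. Suppose that two configurations of a layer give
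the same $\hr(f)$ for all $f\in\cT_0$. The Fourier transform of their difference is then supported at
$\bk=0$, so the difference is a smooth function. It is also a locally finite sum of point masses, and
must vanish.

The countably many functions $\hr_a(f)$ thus separate configurations, and so generate their Borel
$\sigma$-algebra. We may take $\cT_0$ closed under rational multiples. The $W(f,g)$ with $f,g\in\cT_0$ then
generate the same $\sigma$-algebra. They are closed under products and conjugation, so they span a dense subspace
of $L^2$ for any law on these configurations. If the law is exchange invariant, antisymmetrization shows
that the countable family $W(f,g)-W(g,f)$ spans a dense subspace of the layer-odd functions.
Finally, replacing $O$ by $O'$ changes $\EE|C_\omega(\br)|$ by at most $\|O-O'\|(\|O\|+\|O'\|)$, with
norms in $L^2(\PP)$. Equation~\eqref{thm2} follows from Step~2.

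\smallskip
{\em Step 4: pure phases.} For a layer-odd polynomial, Wiener's lemma and dominated convergence give
\[
\EE\sum_\bk\sigma_\omega(\{\bk\})^2=\lim_{R\to\infty}\frac1{\pi R^2}\int_{|\br|<R}d^2r\ \EE|C_\omega(\br)|^2=0 .
\]
So for almost every $\omega$, no member of the countable family in Step~3 has a Bragg peak. By
ergodicity, $\sigma_\omega(\{0\})=|\langle O\rangle_\omega|^2$. Hence
$\langle W(f,g)\rangle_\omega=\langle W(g,f)\rangle_\omega$ for all $f,g\in\cT_0$. These averages determine the
law, which proves (a). Step~3 now applies to $\omega$ itself. The functions without Bragg peaks form a closed
subspace of $L^2(\omega)$, namely the orthogonal complement of the eigenfunctions of translation, and (b)
follows. For bounded $\Phi$, the mean square of the average in Eq.~\eqref{bragg} tends to
$\sigma_\omega(\{\bk\})$ for $O=\Phi(X_1)-\Phi(X_2)$, which is zero. Truncation extends this to
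integrable $\Phi$, proving (c). $\square$

\medskip
Let us spell out what this means for the phase diagram. By (a), the two layers have the same
density and the same correlation functions of all orders. One layer cannot be a TWC while the other
is a 1DSP or a liquid, so there is a single phase diagram for both. Applying (a) to a nematic or
sixfold bond order parameter shows that the orientations of the layers agree, even in a phase
with a finite structure factor. By (c), any periodic or quasiperiodic modulation is in phase in the two
layers. This holds whatever the lattice symmetry, and whether the modulation appears in the density or only in a
higher correlation function.

The theorem extends to stacks. Place $2n$ layers at heights $\pm z_1,\dots,\pm z_n$, with
$0<z_1<\dots<z_n$ and equal particle numbers in mirror layers. Let $h$ be the Hamiltonian of one half,
and set $\gamma=2z_1$ and $u_j(k)=e^{-k(z_j-z_1)}$. The interaction between the layers at $z_j$ and $-z_l$ has
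Fourier transform $-w\,u_ju_l$. Equation~\eqref{BB} therefore holds with $\hr(f)$ replaced by
$\sum_j\hr_{z_j}(u_jf)$, where $u_j$ acts as a Fourier multiplier. Lemma~1 for such sources and Lemma~2 are proved as before. Since
$|u_j|\le1$, Eq.~\eqref{key} holds with $\rho_0$ equal to the total density of one half.

Only the separation argument of Step~3 needs a change. If two configurations of a half give the same
values on $\cT_0$, their differences $\Delta_j$ in the individual layers obey
$\sum_ju_j\tilde\Delta_j=0$ for $\bk\ne0$. With a smooth, compactly supported cutoff $\xi$ equal to $1$ near $\bk=0$,
\[
\tilde\Delta_1=\xi\tilde\Delta_1-\sum_{j>1}(1-\xi)\,u_j\tilde\Delta_j .
\]
All the multipliers on the right are Schwartz functions. Thus $\Delta_1$ is smooth, and must vanish.
Dividing by $u_2$ and repeating gives $\Delta_j=0$ for all $j$. Theorem~2 therefore holds for the stack, with
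exchange replaced by reflection in the midplane: mirror layers have the same law and the same Bragg
amplitudes.

\section{Conclusions and Closing Remarks}\label{closing}

We have shown that the commensurability predicted in Ref.~\cite{vZF} for two weakly modulated
densities is exact, and applies to every kind of order in the particle positions, at all couplings,
separations and temperatures. Interlayer correlations, which that work had to omit, can only
strengthen the locking of density modulations. Equations~\eqref{shift} and \eqref{S} contain no
adjustable parameters, and can serve as tests of approximate functionals and of QMC calculations.

The proofs never use Fermi statistics. They apply unchanged to the bosonic bilayer of
Ref.~\cite{cinti}. They also apply to the electron-hole bilayer with equal masses and densities, for which
$w(k)\propto e^{-\gamma k}/k$ is again positive. The sign of $w$ is essential. It is reversed for two electron
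layers, where staggered crystals occur~\cite{peeters}. For tilted dipoles the interlayer kernel is
complex, and phase-shifted stripes have been predicted~\cite{marchetti}.

Our results have three limitations. First, they do not show that an ordered phase exists at a given
coupling, nor whether a 1DSP precedes the TWC, so the phase boundaries of Ref.~\cite{vZF} are neither
confirmed nor refuted. Second, Theorem~2 concerns limits of equilibrium states with layer-symmetric
pinning. A layer-odd external field is covered by Eq.~\eqref{GD} when it couples to the density, but
we have not treated such fields for nonlinear order parameters. Third, we have considered only
functions of the positions, so nothing is claimed about superfluid order. It would be interesting to
know how much of the locking remains with unequal densities, with tunneling, or with an odd number of
fermionic layers.

\end{document}
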